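\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Multiple phase transitions in fractal percolation on self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
A random carpet is formed by repeatedly cutting rectangles into $n$ columns and $m>n$ rows and keeping each piece with probability $p$. Falconer and Feng proved that its horizontal and vertical crossing probabilities jump away from zero at the same value $p_C$. We show that the two functions have all of their discontinuities in $(0,1)$ in common, and that for every $n\geq 2$ the number of these discontinuities tends to infinity with $m$. This answers negatively their question of whether the crossing probabilities are continuous on $[p_C,1]$. We also find the asymptotic form of $1-p_C$ as $m\to\infty$, and prove that for large $m$ a horizontal crossing is always at least as likely as a vertical one.
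\end{abstract}

\section{Introduction}

Fractal percolation goes back to Mandelbrot's work on turbulence \cite{Man}. In its usual form a square is cut into $m\times m$ subsquares, each is kept with probability $p$, and the operation is repeated indefinitely inside those that are kept. Chayes, Chayes and Durrett \cite{CCD}, see also Dekking and Meester \cite{DM}, showed that the probability that the limit set crosses the square vanishes below a critical value of $p$ and jumps at that value. As $m\to\infty$ the critical value tends to that of site percolation on $\mathbb{Z}^2$ \cite{CC}, and the size of the jump tends to $1$ \cite{BC}. A recent survey is \cite{KT}.

Falconer and Feng \cite{FF} studied connectivity when the grid has $n$ columns and $m>n$ rows, so that no symmetry exchanges the axes. Their main theorem is that horizontal and vertical crossings nevertheless have the same critical probability $p_C$, and they deduced that both crossing probabilities jump there. They asked whether a vertical crossing is never more likely than a horizontal one \cite[Question 4.1]{FF}, and whether both probabilities are continuous on $[p_C,1]$ \cite[Question 4.2]{FF}.

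We extend their theorem from the first phase transition to every phase transition: if the probability of crossing one rectangle in one direction jumps at some $p$, then so does that of crossing any rectangle of the grid in either direction. We then show that there can be arbitrarily many such values of $p$, so the second question has a negative answer. The same analysis gives the asymptotics of $p_C$ and answers the first question affirmatively when $m$ is large in terms of $n$.

\section{Model and results}

Let $m>n\geq 2$ be integers. For $k\geq 0$ the \emph{level-$k$ rectangles} are
$$[in^{-k},(i+1)n^{-k}]\times[jm^{-k},(j+1)m^{-k}]\qquad(i,j\in\mathbb{Z}),$$
and those of level $0$ are the \emph{unit squares}. Give the rectangles of all levels $k\geq1$ independent labels, uniform on $[0,1]$. At parameter $p$ a rectangle is \emph{selected} if its label is at most $p$, and is a \emph{hole} otherwise. If $D$ is a union of unit squares, let $E_k(D)$ be the union of the level-$k$ rectangles in $D$ that are not contained in a hole, and let $F(D)=\bigcap_kE_k(D)$. The carpet of \cite{FF} is $F=F([0,1]^2)$.

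A \emph{box} is a rectangle that is a finite union of unit squares. For a box $R$, let $\theta_H(R,p)$ be the probability of an \emph{H-crossing}, that is, of some component of $F(R)$ meeting the left and right sides of $R$. Define \emph{V-crossings} and $\theta_V(R,p)$ using the top and bottom sides. We omit $R$ when $R=[0,1]^2$. By \cite[Proposition 2.2, Theorems 2.3 and 2.4]{FF} there is $p_C=p_C(n,m)\in(0,1)$ such that
\begin{equation}\label{FFthm}
\theta_H(p)=\theta_V(p)=0\quad(p<p_C),\qquad \theta_H(p),\theta_V(p)>0\quad(p\geq p_C).
\end{equation}
Thus $\theta_H$ and $\theta_V$ have the same least discontinuity. Our first result is that they share all the others.

\begin{theorem}\label{same}
There is a set $\mathcal{J}(n,m)$ such that, for every box $R$, each of the functions $\theta_H(R,\cdot)$ and $\theta_V(R,\cdot)$ has exactly $\mathcal{J}(n,m)$ as its set of discontinuities in $(0,1)$.
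\end{theorem}

The least element of $\mathcal{J}(n,m)$ is $p_C$, but it need not be the only one.

\begin{theorem}\label{many}
For every $n\geq2$, the cardinality of $\mathcal{J}(n,m)$ tends to infinity as $m\to\infty$. In particular, for all sufficiently large $m$ neither $\theta_H$ nor $\theta_V$ is continuous on $[p_C,1]$.
\end{theorem}

These transitions are governed by a deterministic system of inequalities. For a sequence $s=(s_i)_{i\geq0}$ put
$$S_i(s)=\sum_{\substack{i_1,\dots,i_n\geq0\\ i_1+\dots+i_n=ni+n-1}}s_{i_1}\cdots s_{i_n}.$$
For $\lambda>0$, call $s$ a \emph{$\lambda$-profile} if $0<s_0\leq s_1\leq\dots\leq1$ and
\begin{equation}\label{prof}
s_i\geq1-\exp(-\lambda S_i(s))\qquad(i\geq0).
\end{equation}
Say that $\lambda$ is \emph{pinned} if some $\lambda$-profile has $s_i=1$ for all large $i$ and $n\lambda s_0^{n-1}\leq1$. Let $\lambda_n$ be the supremum of the pinned values; we will see that $1/n<\lambda_n<\infty$.

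\begin{theorem}\label{asym}
For every $n\geq 2$, $\ \lim_{m\to\infty}m\,(1-p_C)^{n-1}=\lambda_n$.
\end{theorem}

Although the jumps of $\theta_H$ and $\theta_V$ occur at the same places, their sizes can be as different as possible.

\begin{theorem}\label{compare}
Fix $n\geq2$.

\noindent{\rm(i)} For all sufficiently large $m$, $\theta_V(p)<\theta_H(p)$ for every $p\in[p_C,1)$.

\noindent{\rm(ii)} As $m\to\infty$, $\theta_H(p_C)\to1$ and $\theta_V(p_C)\to0$.

\noindent{\rm(iii)} If $n\geq3$ and $0<\kappa<\frac12$, then for all sufficiently large $m$ there is a point of $(p_C,1)$ at which $\theta_V$ jumps from at most $\kappa$ to at least $1-\kappa$.
\end{theorem}

Here is the informal picture behind Theorem \ref{many}. When $\lambda=m(1-p)^{n-1}$ is fixed and $m$ is large, the holes join up into long horizontal needles. There is a length $L$ such that needles of length $L$ are common and those of length $L+1$ are rare, and $s_i$ stands for the chance of a needle of length $L-i$. As $\lambda$ increases to $\lambda_n$, the front at $L$ advances by an unbounded number of abrupt steps. The word `pinned' is borrowed from the analogous behaviour of fronts in lattice equations, see \cite{Kee}.

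\section{Proofs}

\subsection{Proofs of basic properties}

We assume $0<p<1$ throughout and write $\eps=1-p$. To \emph{magnify by $k$ levels} is to apply $(x,y)\mapsto(n^kx,m^ky)$, which turns the labels of levels greater than $k$ into a copy of the whole model. We use two standard inequalities \cite[Sections 2.2 and 2.3]{Gri}. Harris' inequality says that events which are all increasing, or all decreasing, in the set of holes are positively correlated. The BK inequality says that the probability that several events are witnessed by disjoint finite sets of holes is at most the product of their probabilities.

A \emph{$k$-path} is a sequence of distinct level-$k$ rectangles in which consecutive terms share an edge. It is \emph{open} if none of its terms is contained in a hole. A \emph{chain} is a finite sequence of holes, of any levels, in which consecutive terms intersect. A chain \emph{joins} two sets if it meets both.

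\begin{lemma}\label{dual}
Let $D$ be a union of unit squares in a box $R$. Almost surely the following are equivalent, and likewise with the axes exchanged:

{\rm(a)} a component of $F(D)$ meets the top and bottom of $R$;

{\rm(b)} for every $k$, an open $k$-path in $D$ runs from the top to the bottom of $R$;

{\rm(c)} no chain in $R$ joins the left and right sides of $R$, where unit squares not in $D$ are counted as holes.
\end{lemma}

\begin{proof}
Duality for site percolation on the square lattice shows that (b) and (c) are equivalent, and (b) implies (a) by compactness. If (b) fails at level $k$, there is a left-right sequence of level-$k$ rectangles of $R$, none contained in $E_k(D)$, with consecutive terms intersecting. The polygon through their centres, prolonged horizontally to the sides of $R$, meets $E_k(D)$ only at vertices of the grid. Almost surely $F(D)$ contains none of these countably many vertices, so (a) fails.
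\end{proof}

We take (b) as the meaning of `$D$ gives a V-crossing of $R$'. The events in (b) decrease with $k$, and their probabilities are non-decreasing polynomials in $p$. Hence crossing probabilities are non-decreasing and right-continuous.

The next lemma is the linking argument of \cite[Lemma 5.1]{DM} and \cite[Lemma 3.3 and Proposition 3.4]{FF}, which we repeat to cover all boxes.

\begin{lemma}\label{tubes}
If at parameter $p$ some box is crossed in some direction with positive probability, then $\theta_H(R,p)>0$ and $\theta_V(R,p)>0$ for every box $R$.
\end{lemma}

\begin{proof}
We treat H-crossings, the other case being the same. By self-affinity, with positive probability $F$ contains a non-trivial continuum $\Gamma$. Almost surely $F$ contains no horizontal or vertical segment \cite[Lemma 3.1]{FF}. So $\Gamma$ has subcontinua crossing two disjoint vertical strips with $n$-adic sides. Suppose one of them meets the left side of its strip at height $y$. Narrow that strip by moving its right side to an $n$-adic $x$ with $(x,y)\notin F$. A subcontinuum of $\Gamma$ within the new strip then joins points at different heights on the two sides.

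By countability we may therefore fix two such strips and rationals $y_i<y_i'$ $(i=1,2)$ so that the following event has positive probability: there is a continuum which, for $i=1,2$, has a subcontinuum in the $i$th strip joining a prescribed side at height at most $y_i$ to the other side at height at least $y_i'$. Let $\sigma_i$ be reflection in the vertical midline of the $i$th strip. Such a continuum meets every continuum with the $\sigma_i$-reflected property, since the four points on the sides of the strip interlace \cite[Lemma 3.2]{FF}.

Choose $k$ so that the strips are unions of level-$k$ rectangles, and let $A$ be the above event for the limit set in $\mathbb{R}\times[0,1]$ with holes of level at most $k$ ignored. The law of this set is invariant under $\sigma_1$ and $\sigma_2$. By Harris' inequality, any finite number of the events $A,\ \sigma_2A,\ \sigma_2\sigma_1A,\ \sigma_2\sigma_1\sigma_2A,\dots$ occur together with positive probability. Consecutive continua meet and $\sigma_2\sigma_1$ is a non-zero translation, so arbitrarily long boxes of height $1$ are crossed with positive probability. Independently, with positive probability such a box contains no holes of level at most $k$.
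\end{proof}

\subsection{Proof of Theorem \ref{same}}

A crossing that reaches the side of a box need not continue beyond it. We show that it does so with a probability that is bounded below independently of the domain. Conditioning on an extreme crossing is the classical device of Russo--Seymour--Welsh theory, see \cite[Section 11.7]{Gri}.

\begin{lemma}\label{extend}
Let $p$ be as in Lemma \ref{tubes}. There is $c>0$ with the following property. Let $D$ be any union of unit squares in any box $R$, and let $T$ be the row of unit squares immediately above $R$, of the same width as $R$. Then
$$\P(D\cup T\text{ gives a V-crossing of }R\cup T)\geq c\,\P(D\text{ gives a V-crossing of }R).$$
\end{lemma}

\begin{proof}
Fix $k\geq2$ and call the level-$k$ rectangles \emph{sites}. Put
$$T_1=[1-n^{-2},1]\times[-1,1],\quad T_2=[-1,1]\times[-1,-1+m^{-1}],\quad T_3=[-1,0]^2.$$
A \emph{hook} is an open $k$-path in $T_1\cup T_2\cup T_3$ from the top of $T_1$ to the top of $T_3$. One exists if $T_1$ and $T_3$ are crossed vertically and $T_2$ horizontally. By Lemma \ref{tubes}, self-affinity and Harris' inequality, this has probability at least some $c_0>0$ independent of $k$.

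Call a site along the top of $R$ a \emph{target} if its centre is in the closed left half of its unit square. After reflecting $D$ if necessary, the probability of an open $k$-path in $D$ from the bottom of $R$ to a target is at least half the probability that $D$ gives a V-crossing. The polygon through the centres of such a path, prolonged vertically at its ends, divides $R$ into a left and a right part. If there is such a path then there is a leftmost one, and the event that this is a given path $\gamma$ depends only on which sites on or to the left of $\gamma$ are open, see \cite[Section 2.3]{Kes}.

Condition on this event, and translate so that $\gamma$ ends in the unit square $[0,1]\times[-1,0]\subset D$. Resample the labels of all rectangles containing a site of $R$ on or to the left of $\gamma$. The new configuration has the unconditioned law, so it contains a hook with probability at least $c_0$.

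Follow this hook from the top of $T_1$. It can enter $R$ from above only at a top site to the right of the last site of $\gamma$, and such a site is on or to the right of $\gamma$. No site along the left side of $R$, and no top site of $T_3$, is to the right of $\gamma$. So the hook meets $\gamma$, and each of its earlier sites is either in $T$, or in $R$ and to the right of $\gamma$.

These earlier sites lie in $D\cup T$. Indeed, if $T_3$ is in $R$ but not in $D$, it contains no site of $\gamma$ and so lies wholly to the left of $\gamma$. They are also open in the original configuration. For an original hole containing one of them would contain no site of $\gamma$, so would lie in $T$ or wholly to the right of $\gamma$, and would not have been resampled.

Thus with conditional probability at least $c_0$ an open $k$-path in $D\cup T$ crosses $R\cup T$ vertically. Letting $k\to\infty$ gives the result with $c=c_0/2$.
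\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
Let $R$ and $R'$ be boxes and suppose that $\theta_V(R,\cdot)$ is discontinuous at $p$. We show that $\theta_H(R',\cdot)$ is discontinuous at $p$. The argument does not use $m>n$, so it also applies with the axes exchanged, and the theorem follows.

By right-continuity, the event $J$ that $R$ has a V-crossing at $p$ but at no $q<p$ has positive probability. In particular Lemmas \ref{tubes} and \ref{extend} apply. Choose $\zeta>0$ with $c^2(1-\zeta)>\zeta$. By L\'evy's zero-one law there is a $k$ such that, with positive probability, the conditional probability of $J$ given the labels of levels at most $k$ exceeds $1-\zeta$. Almost surely no label equals $p$, so $E_k(R)$ is the same for all parameters close to $p$. Magnifying by $k$ levels, we obtain a box $R_1$ and a deterministic union of unit squares $D\subset R_1$ such that
$$\P(D\text{ gives a V-crossing of }R_1\text{ at }p\text{ but at no }q<p)>1-\zeta.$$

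Let $R_1^+$ and $D^+$ be obtained by adjoining to $R_1$ and $D$ the rows of unit squares immediately above and below $R_1$. Let $A$ be the event that $D^+$ gives a V-crossing of $R_1^+$ at $p$. Let $B$ be the event that $D$ gives no V-crossing of $R_1$ at any $q<p$. Two applications of Lemma \ref{extend} give
$$\P(A\cap B)\geq c^2(1-\zeta)-\zeta>0.$$

Magnify $R'$ by $k'$ levels, with $k'$ large, and translate it to get a box $R_2$ containing $R_1^+$ in its interior. Let $T^+$ be the top row of $R_1^+$ prolonged to the left side of $R_2$, let $T^-$ be its bottom row prolonged to the right side of $R_2$, and put $Z=T^+\cup D\cup T^-$. The event $A'$ that $T^+$ and $T^-$ both have H-crossings at $p$ has positive probability, and is independent of the labels in $R_1$. Those labels determine $B$. Conditioning on them and applying Harris' inequality to the rest,
$$\P(A\cap A'\cap B)\geq\P(A')\,\P(A\cap B)>0.$$
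On this event $Z$ gives an H-crossing of $R_2$ at $p$. It gives none at any $q<p$, since a path in $Z$ from $T^+$ to $T^-$ must cross $R_1$ vertically within $D$. Finally, since $0<p<1$, with positive probability $E_{k'}(R')$ at parameter $p$ is exactly the set corresponding to $Z$, independently of the labels of higher levels. So with positive probability $R'$ has an H-crossing at $p$ but at no $q<p$.
\end{proof}

\subsection{Properties of profiles}

From now on $n$ is fixed and $\eta=1/100$. Let $\phi(x)=-x^{-1}\log(1-x)$. This increases from $1$ to $\infty$ on $(0,1]$, and $\phi(x)\leq1+0.51x$ for $x\leq\eta$. The permutations of $(i,i+1,\dots,i+1)$ contribute $ns_is_{i+1}^{n-1}$ to $S_i(s)$, so every $\lambda$-profile satisfies
\begin{equation}\label{phi}
\phi(s_i)\geq n\lambda s_{i+1}^{n-1}.
\end{equation}

\begin{lemma}\label{open}
We have $1/n<\lambda_n<\infty$, and the set of pinned values is the open interval $(0,\lambda_n)$.
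\end{lemma}

\begin{proof}
A value smaller than a pinned value is pinned, and $s\equiv1$ shows that $1/n$ is pinned. If $n\lambda2^{1-n}\geq\phi(\frac12)>1$, then \eqref{phi} and downward induction give $s_0\geq\frac12$ for any $\lambda$-profile that is eventually $1$. Such a $\lambda$ is therefore not pinned.

It remains to show that a pinned $\lambda$ can be increased. Let $s$ be a profile that pins it, with $s_i=1$ for $i\geq K$. Put $s^{(0)}=s$ and
$$s_i^{(r+1)}=1-\exp(-\lambda S_i(s^{(r)}))\quad(i\leq K),\qquad s^{(r+1)}_i=1\quad(i>K).$$
These sequences are positive, and are non-decreasing in $i$ because $S_{i+1}\geq S_i$ on non-decreasing sequences. They are non-increasing in $r$, and $s_K^{(1)}<s_K^{(0)}$. Since $S_i$ is strictly increasing in $s_i$ and in $s_{i+1}$, induction gives $s_i^{(r+1)}<s_i^{(r)}$ whenever $K-r\leq i\leq K$. Hence $\tilde s=s^{(K+1)}$ satisfies \eqref{prof} strictly for $i\leq K$, and $n\lambda\tilde s_0^{n-1}<1$. These finitely many inequalities persist when $\lambda$ is slightly increased.
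\end{proof}

Part (ii) of the next lemma is the reason that the front cannot advance gradually.

\begin{lemma}\label{gap}
Let $s$ be any $\lambda$-profile.

{\rm(i)} If $n\lambda s_0^{n-1}\leq1$ then $\lambda\leq\lambda_n$.

{\rm(ii)} If $s_0\leq\eta$ then $\lambda<\lambda_n$.
\end{lemma}

\begin{proof}
Since $S_i(s)\geq is_0^n$, the numbers $1-s_i$ tend to $0$ exponentially fast. For a sequence $u$, write $u^{[K]}$ for the result of replacing $u_i$ by $1$ for all $i\geq K$.

(i) As $s^{[K]}\leq s/s_K$, the sequence $s^{[K]}$ is an $s_K^n\lambda$-profile. So $s_K^n\lambda$ is pinned, and we let $K\to\infty$.

(ii) Let $u_i=s_{i+1}$. The terms of $S_{i+1}(s)$ with no zero index sum to $S_i(u)$, so $S_{i+1}(s)\geq S_i(u)+s_0^n$. For $i<K$ the sum $S_i$ has at most $(nK)^{n-1}$ terms. Hence, for large $K$ and all $i<K$,
$$S_i(u^{[K]})\leq S_i(u)+(nK)^{n-1}n(1-s_K)\leq S_{i+1}(s).$$
Thus $u^{[K]}$ is a $\lambda$-profile. Put $a=n\lambda s_1^{n-1}=n\lambda u_0^{n-1}$.

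If $n\geq3$, the permutations of $(0,1,\dots,1)$ and $(0,0,2,1,\dots,1)$ give $\lambda S_0(s)\geq as_0(1+s_0)$. So $a(1+s_0)\leq\phi(s_0)\leq1+s_0$. Then $a\leq1$ and $\lambda$ is pinned.

Let $n=2$. The sequence $(1-e^{-1},1,1,\dots)$ pins every $\lambda$ with $2\lambda\leq(1-e^{-1})^{-1}$, so assume $2\lambda>1.58$. Lowering the initial term of $u^{[K]}$ to $1-\exp(-\lambda S_0(u))$ leaves a $\lambda$-profile $\tilde u$. Since $S_1(s)=S_0(u)+2s_0s_3$, \eqref{prof} gives
$$1-\tilde u_0\geq(1-s_1)e^{2\lambda s_0s_3}\geq(1-s_1)(1+as_0).$$
By \eqref{phi}, $a\leq1+0.51s_0<1.01$. Therefore
$$2\lambda\tilde u_0\leq a\big(1-(2\lambda-a)s_0\big)\leq(1+0.51s_0)(1-0.57s_0)<1,$$
and again $\lambda$ is pinned.
\end{proof}

\subsection{Estimates for chains of holes}

For $g\geq1$ let
$$\delta_g=\delta_g(p)=1-\theta_V([0,g]\times[0,1],p).$$
This is the probability that a chain in $[0,g]\times[0,1]$ joins its left and right sides. Put $\delta_g=1$ for $g\leq0$. Then $\delta_g$ is positive and non-increasing in $g$, and $\delta_g\leq\delta_1^g$ for $g\geq 1$.

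Let $g\geq1$ and $h\geq0$, and let $\mathcal{G}$ be a set of tuples $(g_0,\dots,g_h)$ of non-negative integers with sum $ng-h$. In a row of $ng$ level-$1$ rectangles, each tuple \emph{marks} $h$ rectangles, namely those that leave gaps of lengths $g_0,\dots,g_h$ in order.

\begin{lemma}\label{rows}
If at most $M$ rectangles in the row are marked by some member of $\mathcal{G}$, then
$$-\log(1-\delta_g)\geq m\eps^hp^M\sum_{\mathcal{G}}\delta_{g_0}\cdots\delta_{g_h}.$$
\end{lemma}

\begin{proof}
Take one of the $m$ rows of $[0,g]\times[0,1]$. For each tuple, consider the event that its marks are holes, that all other marked rectangles are selected, and that each of its non-empty gaps is crossed from left to right by a chain of holes of levels at least $2$ within the gap. These events are disjoint and have probability at least $\eps^hp^M\delta_{g_0}\cdots\delta_{g_h}$. Each gives a chain along the whole row, and the rows are independent.
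\end{proof}

Taking $h=n-2$ and a single tuple with entries at most $L$ gives
\begin{equation}\label{fewer}
-\log(1-\delta_g)\geq m\eps^{n-2}p^n\delta_L^{n-1}\qquad\text{if }\ ng\leq(n-1)L+n-2.
\end{equation}

\begin{lemma}\label{limit}
Let $m\to\infty$ along a sequence, with $p$ and an integer $L\geq0$ depending on $m$. Suppose that $m\eps^{n-1}\to\lambda\in(0,\infty)$ and that $\delta_{L-i}\to s_i$ for every $i\geq0$, where $s_0>0$. Then $s$ is a $\lambda$-profile. If also $\delta_{L+1}\to0$, then $n\lambda s_0^{n-1}\leq1$.
\end{lemma}

\begin{proof}
Fix $i$ and let $g=L-i$. If $L\leq ni+n-2$ infinitely often, then \eqref{fewer} applies and gives $s_i=1$. Otherwise use Lemma \ref{rows} with $h=n-1$ and the tuples $(L-i_1,\dots,L-i_n)$ that index $S_i$. Here $M$ is bounded, so \eqref{prof} holds in the limit. For the last claim take $g=L+1$ and the $n$ permutations of $(L+1,L,\dots,L)$, which give $\phi(\delta_{L+1})\geq nm\eps^{n-1}p^{n^2}\delta_L^{n-1}$.
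\end{proof}

We now prove a converse: at a pinned value, long chains are rare.

\begin{prop}\label{upper}
{\rm(i)} For each $\lambda\in(0,\lambda_n)$ there is an integer $\ell$ such that $\delta_\ell\to0$ as $m\to\infty$ with $m\eps^{n-1}=\lambda$.

{\rm(ii)} If $n\geq3$, then $\delta_1\to0$ as $m\to\infty$ with $m\eps^{n-2}$ held constant.
\end{prop}

\begin{proof}
(i) Since some value larger than $\lambda$ is pinned, there are $K$ and a $\lambda$-profile $s$, with $s_i=1$ for $i>K$, such that
\begin{equation}\label{strict}
1-\exp(-\lambda S_i(s))<s_i\quad(0\leq i\leq K),\qquad n\lambda s_0^{n-1}<1.
\end{equation}
Put $K'=nK+n-1$ and $\ell=10(K'+2)$, and define $t$ by $\eps=t^{0.8\ell}$. Then $t\to0$ as $m\to\infty$. Define an even function $U$ on $\mathbb{Z}$ by
$$U(x)=\begin{cases}6&(0\leq x<\ell-K'),\\ s_{\ell-x}+t&(\ell-K'\leq x\leq\ell),\\ t^{x-\ell}&(x>\ell).\end{cases}$$

Say that two sets are \emph{$j$-linked} if they intersect or are joined by a chain, anywhere in the plane, of holes of level at most $j$. Let $Q(x,y)=[x,x+1]\times[y,y+1]$, and let $w_j(x,y)$ be the probability that $Q(0,0)$ and $Q(x,y)$ are $j$-linked. We claim that, for large $m$,
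\begin{equation}\label{ind}
N_j(x):=\sum_{y\in\mathbb{Z}}2^{|y|}w_j(x,y)\leq U(x)\qquad(x\in\mathbb{Z},\ j\geq0).
\end{equation}
This suffices, since $\delta_\ell\leq\lim_jw_j(\ell+1,0)\leq t$. The claim holds for $j=0$. Assume it for some $j$. Below, $C$ and the implied constants do not depend on $m$, $j$, $x$ or $h$, and by symmetry we take $x\geq0$.

\smallskip
\emph{Step 1: splitting a chain at its level-$1$ holes.}
For level-$1$ rectangles $R_0,\dots,R_{h+1}$ with $R_1,\dots,R_h$ distinct, let $A(R_0,\dots,R_{h+1})$ be the following event: $R_1,\dots,R_h$ are holes, and the $h+1$ pairs $R_k,R_{k+1}$ are linked using disjoint, possibly empty, sets of holes of levels $2,\dots,j+1$. By the BK inequality and self-affinity,
$$\P\big(A(R_0,\dots,R_{h+1})\big)\leq\eps^h\prod_{k=0}^hw_j(z_k),$$
where $z_k\in\mathbb{Z}^2$ is the displacement from $R_k$ to $R_{k+1}$, counted in columns and rows. If two level-$1$ rectangles are $(j+1)$-linked, a shortest chain shows that one of these events occurs with them as $R_0$ and $R_{h+1}$.

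Let $w'(u,v)$ be the probability that two level-$1$ rectangles at displacement $(u,v)$ are $(j+1)$-linked. The weight $2^{|v|}$ is submultiplicative, so \eqref{ind} gives
$$\sum_{u\geq X}\sum_v2^{|v|}w'(u,v)\leq G(X):=\sum_{h\geq0}G_h(X),\qquad G_h(X):=\eps^h\sum_{u\geq X}U^{*(h+1)}(u),$$
where $*$ denotes convolution. For $\beta\in\{0,\,0.7,\,0.9\}$ we have $\sum_uU(u)t^{-\beta u}\leq Ct^{-\beta\ell}$, and hence
\begin{equation}\label{Gh}
G_h(X)\leq C^{h+1}t^{(0.8-\beta)\ell h+\beta(X-\ell)}.
\end{equation}
Summing over $h$ with $\beta=0$ or $\beta=0.7$,
\begin{equation}\label{G}
G(X)\leq C\min\{1,t^{0.7(X-\ell)}\}.
\end{equation}
Now write $X=n\ell+d$ and multiply \eqref{Gh} by $m=\lambda t^{-0.8\ell(n-1)}$, taking $\beta=0.9$ for $h<n-1$ and $\beta=0.7$ for $h\geq n-1$. This gives
\begin{equation}\label{mG}
mG_h(n\ell+d)\leq\lambda C^{h+1}\,t^{\ell|h-n+1|/10+\min\{0.7d,\,0.9d\}}.
\end{equation}

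\smallskip
\emph{Step 2: passing to unit squares.}
From now on let $X=n(x-1)+1$, so that $d=n(x-\ell-1)+1$. If $Q(0,0)$ and $Q(x,y)$ are $(j+1)$-linked, then so are two level-$1$ rectangles, one in each. Their displacement $(u,v)$ satisfies $u\geq X$ and $y=\lfloor(r+v)/m\rfloor$, where $r\in\{0,\dots,m-1\}$ is the row of the first. We sum over the $nm$ choices of the first rectangle. Since $|y|\leq|v|$,
\begin{equation}\label{all}
N_{j+1}(x)\leq nm\,G(X).
\end{equation}
For given $v$, at most $|v|$ values of $r$ give $y\neq0$. Also $|y|\leq1+|v|/2$ and $|v|2^{1+|v|/2}\leq3\cdot2^{|v|}$. Therefore
\begin{equation}\label{off}
N^*(x):=\sum_{y\neq0}2^{|y|}w_{j+1}(x,y)\leq3n\,G(X).
\end{equation}
If $|y|\geq2$ then $|v|\geq|y|+m-1$, while the terms with $|y|\leq1$ contribute at most $5$. So by \eqref{G}, for large $m$,
\begin{equation}\label{six}
N_{j+1}(x)\leq5+nm2^{1-m}G(X)\leq6.
\end{equation}

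\smallskip
\emph{Step 3: away from the front.}
For $x<\ell-K'$ the required bound is \eqref{six}. For $x=\ell+i$ with $i\geq2$ we have $d\geq2i-1\geq1.5i$, so \eqref{all} and \eqref{mG} give $N_{j+1}(x)\leq Ct^{1.05i}\leq t^i$. For $\ell-K'\leq x\leq\ell+1$ we have $X-\ell\geq\ell-2K'-1\geq3$, so \eqref{off} and \eqref{G} give $N^*(x)=O(t^2)$. This settles the range $\ell-K'\leq x<\ell-K$, where $U(x)=1+t$.

\smallskip
\emph{Step 4: at the front.}
Let $\ell-K\leq x\leq\ell+1$, so that $-K'\leq d\leq1$. A chain joining $Q(0,0)$ to $Q(x,0)$ meets the vertical lines with abscissae $1$ and $x$. If it meets the first line outside $Q(0,0)$, it joins $Q(x,0)$ to some $Q(0,y)$ with $y\neq0$; this has probability at most $N^*(x)$. Otherwise some $A(R_0,\dots,R_{h+1})$ occurs in which $R_0$ is one of the $m$ rectangles in the last column of $Q(0,0)$ and $R_{h+1}$ is exactly $X$ columns to its right.

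By \eqref{mG}, those of these events with $h\neq n-1$ have total probability $O(t^{\ell/10-K'})=O(t^2)$. Those with $h=n-1$ each have probability at most $\eps$, and their probabilities sum to at most $\lambda U^{*n}(X)$. Applying Harris' inequality to their complements, we obtain
\begin{equation}\label{front}
N_{j+1}(x)\leq1-\exp\Big(-\frac{\lambda U^{*n}(X)}{1-\eps}\Big)+O(t^2).
\end{equation}
Here
$$U^{*n}(X)=\sum_{\substack{i_1,\dots,i_n\in\mathbb{Z}\\ i_1+\dots+i_n=d}}U(\ell+i_1)\cdots U(\ell+i_n).$$
There are at most $(2r+K'+1)^n$ terms whose positive indices add up to $r$, and each is at most $6^nt^r$. If $x=\ell-i$ with $0\leq i\leq K$, then $d=-(ni+n-1)$, so $U^{*n}(X)=S_i(s)+O(t)$. If $x=\ell+1$, then $d=1$, so $U^{*n}(X)=ns_0^{n-1}t+O(t^2)$. In both cases \eqref{front} and \eqref{strict} give $N_{j+1}(x)\leq U(x)$ for large $m$. This proves \eqref{ind}.

\smallskip
(ii) Take $\ell=1$ and $\eps=t^{0.8}$, with $U(x)=6$ for $|x|\leq1$ and $U(x)=t^{|x|-1}$ otherwise. Steps 1 and 2 are unchanged, but the factor $\lambda=m\eps^{n-1}$ in \eqref{mG} is now $O(t^{0.8})$. Hence $N_{j+1}(1+i)\leq Ct^{0.8+0.7(2i-1)}\leq t^i$ for all $i\geq1$. With \eqref{six} this proves \eqref{ind}, and so $\delta_1\leq t$.
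\end{proof}

\subsection{Proof of Theorems \ref{many} and \ref{asym}}

Write $p_m(\lambda)=1-(\lambda/m)^{1/(n-1)}$ for the value of $p$ at which $m\eps^{n-1}=\lambda$.

\begin{lemma}\label{critical}
Let $m\to\infty$ along a sequence, with $m\eps^{n-1}\to\lambda_n$. Then:

{\rm(i)} $\delta_g\to1$ for every fixed $g$;

{\rm(ii)} for all large $m$ in the sequence, there is no $g$ with $\delta_g=\eta$.
\end{lemma}

\begin{proof}
(i) Take any subsequence along which every $\delta_g$ converges. If some limit is $0$, let $L\geq 0$ be the last index with a positive limit. Then Lemma \ref{limit} shows that $\lambda_n$ is pinned, contrary to Lemma \ref{open}. So all the limits are positive, and then \eqref{fewer} shows that they all equal $1$.

(ii) Otherwise there is a subsequence with $\delta_L=\eta$, where $L$ may depend on $m$, along which every $\delta_{L-i}$ converges. Lemma \ref{limit} gives a $\lambda_n$-profile with $s_0=\eta$, contrary to Lemma \ref{gap}(ii).
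\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
There are $\mu_0\in(0,\lambda_n)$ and $m_0$ such that
\begin{equation}\label{omit}
\delta_g(p_m(\lambda))\neq\eta\qquad\text{for all }g\geq1,\ m\geq m_0,\ \lambda\in[\mu_0,\lambda_n],
\end{equation}
since otherwise we could choose a sequence contradicting Lemma \ref{critical}(ii).

Suppose that $\mu_r\in[\mu_0,\lambda_n)$ has been chosen. Proposition \ref{upper}(i) gives $g_r$ such that $\delta_{g_r}(p_m(\mu_r))<\eta$ for all large $m$. There is then $\mu_{r+1}\in(\mu_r,\lambda_n)$ such that $\delta_{g_r}(p_m(\mu_{r+1}))>\eta$ for all large $m$, since otherwise we could choose a sequence contradicting Lemma \ref{critical}(i).

By \eqref{omit} and the intermediate value theorem, for all large $m$ the function $\delta_{g_r}$ has a discontinuity in $[p_m(\mu_{r+1}),p_m(\mu_r)]$. By Theorem \ref{same} this point belongs to $\mathcal{J}(n,m)$. For any $N$, the intervals with $r=2,4,\dots,2N$ are disjoint, so $\mathcal{J}(n,m)$ has at least $N$ elements once $m$ is large.
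\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $p=p_m(\lambda)$. If $\lambda<\lambda_n$, Proposition \ref{upper}(i) gives $\delta_\ell<1$ for large $m$. Then $p\geq p_C$ by Lemma \ref{tubes}.

Let $\lambda>\lambda_n$ and suppose that $p\geq p_C$ for infinitely many $m$. For these $m$ we have $\delta_1<1$ by \eqref{FFthm}, so there is a largest $L\geq 0$ with $\delta_L>\eta$. Pass to a subsequence along which $\delta_{L+1-i}$ converges for every $i\geq0$. If $\delta_{L+1}\to0$, Lemmas \ref{limit} and \ref{gap}(i) give $\lambda\leq\lambda_n$. Otherwise Lemma \ref{limit}, applied at $L+1$, and Lemma \ref{gap}(ii) give $\lambda<\lambda_n$. Both are contradictions, so $p<p_C$ for all large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{compare}}

We first bound the position of the front at $p_C$.

\begin{lemma}\label{length}
Let $r=\lceil(1-p_C)^{-2/3}\rceil$. For all large $m$, $\delta_{nr}(p_C)\leq\frac12$.
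\end{lemma}

\begin{proof}
Take $p=p_C$. By \eqref{FFthm} there is a largest $L$ with $\delta_L>\frac12$. Suppose that $L\geq nr$. Apply Lemma \ref{rows} with $g=L+1$, $h=n$ and the tuples
$$(L-i_1,\dots,L-i_n,\ i_1+\dots+i_n)\qquad(1\leq i_1,\dots,i_n\leq r).$$
Their entries lie in $[0,L]$, and each of the $n$ marks has at most $nr$ possible positions. Hence
$$\log2\geq m\eps^np^{n^2r}r^n2^{-n-1}.$$
But $m\eps^{n-1}\to\lambda_n$, $p^{n^2r}\to1$ and $\eps r^n\geq\eps^{-1/3}\to\infty$, so this fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $p\in[p_C,1)$, let $g$ be least with $\delta_g\leq\frac12$, and put $W=ng$. Let $\delta'$ be the probability that a chain in $[0,W]\times[0,3]$ joins its left and right sides. The box $[0,g]\times[0,1]$ contains $\lfloor m/3\rfloor$ non-overlapping level-$1$ copies of this box, so $(1-\delta')^{\lfloor m/3\rfloor}\geq1-\delta_g\geq\frac12$. Thus $\delta'\leq\delta_g$ and $\delta'=O(1/m)$. By Lemma \ref{length}, $g\leq nr$. It follows that
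$$\rho:=W\eps+\delta'\to0\quad\text{as }m\to\infty,\text{ uniformly in }p\in[p_C,1).$$

Let $v_j$ be the probability that a chain in $[0,3W]\times[0,1]$, of holes of level at most $j$, joins its top and bottom. We show by induction that $v_j\leq\rho^{m/10}$ for all $j$, if $m$ is large. Clearly $v_0=0$. Assume the bound for $j$, so that $v_j\leq\rho$.

Tile the plane by \emph{blocks}, each a row of $W$ level-$1$ rectangles, so that $[0,3W]\times[0,1]$ consists of $3n$ columns and $m$ rows of blocks. The \emph{neighbourhood} of a block is the $3\times3$ array of blocks centred on it. Call a block \emph{bad} if its neighbourhood contains either a level-$1$ hole, or a chain of holes of levels $2,\dots,j+1$ joining the block to the boundary of the neighbourhood. Such a chain crosses the left or right column of the array horizontally, or its top or bottom row vertically. So a block is bad with probability at most $9W\eps+2\delta'+2v_j\leq11\rho$.

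Every block met by a chain counted in $v_{j+1}$ is bad. Such a chain therefore yields a sequence of $m$ distinct bad blocks, starting in the bottom row of the box, with consecutive blocks intersecting. There are at most $3n8^m$ possible sequences. Each includes at least $m/9$ blocks with non-overlapping neighbourhoods, and these are bad independently. Hence, for large $m$,
$$v_{j+1}\leq3n8^m(11\rho)^{m/9}\leq\rho^{m/10}.$$
Letting $j\to\infty$ and using Lemma \ref{dual},
\begin{equation}\label{H}
1-\theta_H(p)\leq\rho^{m/10}.
\end{equation}

(i) If $\delta_1>\frac12$ then $\theta_V(p)<\frac12<\theta_H(p)$ by \eqref{H}. Otherwise $g=1$, and since $\delta_1\geq\eps^n$ we have $\rho\leq(n+1)\delta_1^{1/n}$. Then for large $m$,
$$1-\theta_H(p)\leq\rho^{n+1}\leq\rho\,(n+1)^n\delta_1<\delta_1=1-\theta_V(p).$$

(ii) The first limit follows from \eqref{H}, and the second from Theorem \ref{asym} and Lemma \ref{critical}(i).

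(iii) Choose $b$ with $\frac12b\kappa^{n-1}>\log(1/\kappa)$, and define $p'$ by $m(1-p')^{n-2}=b$. For large $m$ we have $p'>p_C$ and $p_C^n\geq\frac12$, by Theorem \ref{asym}. Since $n\geq3$, \eqref{fewer} applies with $g=L=1$. It shows that on $[p_C,p']$, $\delta_1\geq\kappa$ implies $\delta_1>1-\kappa$. So $\theta_V$ takes no value in $[\kappa,1-\kappa]$ on this interval. For large $m$, $\theta_V(p_C)<\kappa$ by (ii), and $\theta_V(p')>1-\kappa$ by Proposition \ref{upper}(ii). As $\theta_V$ is non-decreasing and right-continuous, it jumps across this range at a point of $(p_C,p']$.
\end{proof}

\section{Final remarks}

Theorem \ref{compare}(ii) shows that the positivity of $\theta_V(p_C)$ in \eqref{FFthm} cannot be made uniform in $m$. This contrasts with the square grid, where the critical crossing probability tends to $1$ \cite{BC}.

Theorem \ref{same} holds for every grid, but our other results need $m$ to be large in terms of $n$. In particular, we have not proved that $\theta_V\leq\theta_H$ for all $m>n$. Nor do our examples decide continuity on $[p_C,1]$ for the square grid, since they rely on there being far more rows than columns. The use of compactness in Theorem \ref{many} also leaves the following open.

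\begin{ques}
Is $\mathcal{J}(n,m)$ always finite? If so, how quickly does its cardinality grow with $m$?
\end{ques}

\begin{ques}
For given $n$, what is the least $m$ for which $\mathcal{J}(n,m)\neq\{p_C\}$?
\end{ques}

\end{document}
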